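\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\def\G{\Gamma}
\def\La{\Lambda}
\def\og{\omega}

\begin{document}
\title{Monotone eikonal schemes on the Sierpinski gasket: convergence and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every monotone, coercive, finite range eikonal scheme on the prefractals of the Sierpinski gasket converges. No convexity, isotropy or consistency is assumed, yet the limit always solves a convex eikonal equation, with coefficients given by a cell problem. On the planar gasket we find the optimal rate for each modulus of continuity of the data; for Lipschitz data it is $h^{1/3}$, where $h$ is the mesh size. For the standard graph eikonal equation, and for its analogue for convex Hamiltonians, the optimal rate is $\og(h)$, where $\og$ is the modulus of continuity.
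\end{abstract}
\begin{description}
\item[MSC 2020:] 35R02, 49L25, 28A80, 35B27.
\item[Keywords:] Sierpinski gasket, eikonal equation, monotone scheme, homogenization, rate of convergence.
\end{description}

\section{Introduction}

This paper is concerned with the problems
\begin{equation}\label{intro}
G(x,\nabla_nu(x))=1\quad\text{in }V^n\setminus\G,\qquad u=g\quad\text{on }\G .
\end{equation}
Here $V^n$ is the graph of mesh $h_n=2^{-n}$ approximating the Sierpinski gasket $S\subset\R^D$, $\G$ is the set of its corners, and $\nabla_nu(x)$ is the list of the differences $(u(x)-u(y))/h_n$ for $y$ within a fixed number of edges from $x$. The function $G$ is monotone, coercive and homogeneous of degree one in these differences. Equations of this kind describe shortest paths, stochastic control problems and two-player games on graphs.

Differential operators on $S$ are classically built as limits of difference operators on $V^n$, as in Kigami's construction of the Laplacian \cite{K}. Camilli, Capitanelli and Marchi \cite{CCM} carried out this program for the graph eikonal equation of \cite{MOS},
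\begin{equation}\label{ccm}
\max_{y\sim x}\frac{u(x)-u(y)}{h_n}=f(x).
\end{equation}
For $D=2$ and compatible boundary data, they proved that its solutions converge to the metric viscosity solution of $|Du|=f$ in the sense of Giga, Hamamuki and Nakayasu \cite{GHN}. They bounded by $C\og_f(h_n^{1/2})$ the distance from an intermediate problem on a network, but gave no rate for the passage to $S$. They also pointed out that an equation characterizing the limit was missing for general convex Hamiltonians.

The convergence of the network problems has since been extended to Hamiltonians $H(x,u,|Du|)$ and to converging metric spaces by Makida \cite{M1,M2}, Makida and Nakayasu \cite{MN}, and Liu and Wiranata \cite{LW}. These stability theorems are qualitative. The equation sees the gradient only through a metric slope, and the convergence of the metrics is among the hypotheses. (A paper of Nakayasu on homogenization on the gasket is cited in \cite{MN,LW}; we have not been able to consult it.) For the related infinity Laplacian on $S$, see \cite{CCV}.

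For a general scheme \eqref{intro} no metric is given, and it has to be found. We show that the whole sequence of solutions $u_n$ converges, for arbitrary $g$, and that the limit $u$ solves the eikonal equation associated with a Hamiltonian of the form
\[
\bar H(x,P)=\max_{i\ne j}\frac{P\cdot(a_i-a_j)}{c_{ij}(x)},
\]
where the $a_i$ are the corners of $S$. Thus the limit equation is convex even when the scheme is not. If $\og$ is the modulus of continuity of $G$ in $x$, Theorem \ref{main} gives
\begin{equation}\label{rate}
|u_n-u|\le C\eta_n,\qquad \eta_n:=\min_{0\le m\le n}\Big\{\og(h_m)+(h_n/h_m)^{\gamma}\Big\},
\end{equation}
with $\gamma=1/2$ for $D=2$ and $\gamma=1/4$ for $D\ge3$. For $D=2$ this bound is optimal in our class of schemes, for every $\og$ (Theorem \ref{sharp}). For \eqref{ccm}, and for its analogue for a convex Hamiltonian $H(x,P)$, the error is $O(\og(h_n))$ in every dimension, and this is again optimal (Theorem \ref{edge}, Proposition \ref{sharpedge}).

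The use of a cell problem, with coefficients frozen at an intermediate scale, comes from periodic homogenization \cite{LPV,CDI}. Our cell energies are $L^\infty$ analogues of the renormalized energies of \cite{K,HPS}, and the limit equation is read in the Monge sense of \cite{NS,LSZ}. Convexification is familiar in the relaxation of $L^\infty$ functionals (see \cite{GP}), but it is not a property of viscosity solutions in $\R^D$. On the gasket it has two causes. Subsolutions on different cells can be glued at a cost of the order of the mesh. Moreover, one gluing turns maxima of subsolutions into their average.

Section \ref{s2} fixes the notation and the assumptions, and Section \ref{s3} treats the discrete problem. The cell problem is studied in Section \ref{s4}. In Section \ref{s5} we introduce the equation on $S$ and prove the error estimates, whose optimality is shown in Section \ref{s6}. Section \ref{s7} lists what remains open.

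\section{The Sierpinski gasket}\label{s2}

Let $D\ge2$, let $\G=\{a_1,\dots,a_{D+1}\}$ be the vertices of a regular simplex of unit side in $\R^D$, and let $\psi_i(x)=(x+a_i)/2$. The gasket is the nonempty compact set with $S=\bigcup_i\psi_i(S)$.

An \emph{$m$-cell} is a set $K=\psi_K(S)$, where $\psi_K=\psi_{i_1}\circ\dots\circ\psi_{i_m}$. Its corners are $K_i=\psi_K(a_i)$ and its diameter is $h_m=2^{-m}$. The corners of all $m$-cells form the graph $V^m$, in which $x\sim y$ if $x,y$ are distinct corners of one $m$-cell. We set $V_0^m=V^m\setminus\G$. The oriented edge from $K_i$ to $K_j$ is called an \emph{$ij$-step}, or simply a \emph{$j$-step}. A \emph{chain} is a sequence of consecutive steps. We shall use two elementary facts.
\begin{itemize}
\item[(S1)] Distinct $m$-cells meet at most in a common corner. Hence curves and chains leave a cell only through its corners. For $n\ge m$, $\psi_K$ is an isomorphism of $V^{n-m}$ onto $V^n\cap K$.
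\item[(S2)] A point of an $m$-cell $K$ is joined to $K_j$, within $K$, by a curve of length at most $h_m$. A vertex of $V^n\cap K$ is joined to $K_j$, within $K$, by at most $2^{n-m}$ $j$-steps of $V^n$.
\end{itemize}
For (S2), join the $j$-th corners of a nested sequence of cells containing the point.

Fix an integer $r\ge1$. The \emph{pattern} $\tau_n(x)$ of $x\in V^n$ is the image under $y\mapsto(y-x)/h_n$ of the graph formed by the chains of at most $r$ steps starting at $x$. There are finitely many patterns. For $u:V^n\to\R$ we set
\[
\nabla_nu(x)=\Big(\frac{u(x)-u(x+h_ne)}{h_n}\Big)_{e},
\]
where $e$ runs over the nonzero vertices of $\tau_n(x)$. A \emph{scheme} assigns to each pattern $\tau$ a function $G_\tau(x,q)\ge0$ of $x\in S$ and $q=(q_e)_e$.

\medskip\noindent{\bf Assumptions}: There are $\La\ge1$ and a continuous, concave, nondecreasing function $\og$ on $[0,1]$, with $\og(0)=0$ and $t\le\og(t)\le\La$, such that for each $\tau$:
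\begin{itemize}
\item[(G1)] $G_\tau(x,\cdot)$ is nondecreasing in each $q_e$ and positively homogeneous of degree one;
\item[(G2)] $G_\tau(x,q)\ge q_e/\La$ for each $e$ adjacent to $0$, and $|G_\tau(x,q)-G_\tau(x,q')|\le\La|q-q'|_\infty$;
\item[(G3)] $|G_\tau(x,q)-G_\tau(y,q)|\le\og(|x-y|)\,|q|_\infty$.
\end{itemize}
Given (G1) and (G2), condition (G3) holds for some $\og$ and $\La$ as soon as $G_\tau$ is continuous. The letter $C$ denotes positive constants depending only on $D,r,\La$.

\section{Monotone schemes on the prefractal}\label{s3}

For $u:V^n\to\R$ and $z\in S$, write
\[
G^z[u](x)=G_{\tau_n(x)}(z,\nabla_nu(x)),\qquad G[u](x)=G^x[u](x).
\]
Given $n\ge1$ and $g:\G\to\R$, we study
\begin{equation}\label{HJD}
G[u]=1\quad\text{in }V_0^n,\qquad u=g\quad\text{on }\G .
\end{equation}
A \emph{subsolution} (\emph{supersolution}) is a function with $G[u]\le1$ ($G[u]\ge1$) in $V_0^n$. Set
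\[
|Du|_n(x)=\max_{y\sim x}\frac{(u(x)-u(y))^+}{h_n},\qquad \Lip u=\max_{V^n}|Du|_n .
\]
Then
\begin{equation}\label{basic}
|Du|_n\le\La\,G^z[u],\qquad |\nabla_nu|_\infty\le r\Lip u .
\end{equation}
By monotonicity, $G^z[u\vee v]\le G^z[u]\vee G^z[v]$, where $\vee$ denotes the maximum.

\begin{Remark}\label{examples}
With $f>0$ continuous, the assumptions cover the following equations.
\begin{itemize}
\item[(i)] The \emph{edge schemes}
\begin{equation}\label{edgescheme}
\max_{y\sim x}\frac{(u(x)-u(y))^+}{h_nf_{ij}(x)}=1\qquad(x\to y\text{ an $ij$-step}),
\end{equation}
with continuous $f_{ij}>0$. The case $f_{ij}=f$ is \eqref{ccm}.
\item[(ii)] The $p$-eikonal equations $\sum_{y\sim x}((u(x)-u(y))^+)^p=(h_nf(x))^p$, $p\ge1$ (see \cite{CE}).
\item[(iii)] Any equation $F_{\tau_n(x)}(x,\nabla_nu)=0$ with $F_\tau$ continuous, convex and nondecreasing in $q$, such that $F_\tau(x,0)<0$ and the $q_e$ with $e\sim0$ are bounded above on $\{F_\tau\le0\}$. One takes for $G_\tau(x,\cdot)$ the gauge of $\{F_\tau(x,\cdot)\le0\}$.
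\item[(iv)] Equations obtained from these by finitely many maxima and minima of the functions $G$. They are in general not convex.
\end{itemize}
\end{Remark}

\begin{Proposition}\label{comp}
If $u$ is a subsolution, $v$ is a supersolution and $u\le v$ on $\G$, then $u\le v$ in $V^n$.
\end{Proposition}
\begin{proof}
Let $0<\theta<1$. If $\theta u-v$ had a maximum at $x\in V_0^n$, then $\theta\nabla_nu(x)\ge\nabla_nv(x)$, and so $\theta\ge G[\theta u](x)\ge G[v](x)\ge1$. Hence the maximum is attained on $\G$. Let $\theta\to1$.
\end{proof}

\begin{Proposition}\label{exist}
Problem \eqref{HJD} has a unique solution $u_n$. There is a function $\tilde u_n$ with $\tilde u_n=u_n$ in $V_0^n$, $\tilde u_n\le g$ on $\G$ and $\Lip\tilde u_n\le\La$.
\end{Proposition}
\begin{proof}
The set of subsolutions that are at most $g$ on $\G$ contains the constant $\min g$, and it is closed under maxima and limits. By \eqref{basic} and (S2) it is bounded above by $\max g+\La$. So it has a largest element $u_n$. Raising a function at one vertex does not increase $G$ at the other vertices, so maximality gives \eqref{HJD}. Uniqueness follows from Proposition \ref{comp}.

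For $a\in\G$ put $\tilde u_n(a)=\min\{g(a),\min_{y\sim a}u_n(y)\}$. The neighbours of $a$ are interior and mutually adjacent, so \eqref{basic} gives $\Lip\tilde u_n\le\La$.
\end{proof}

\section{A cell problem on the prefractal}\label{s4}

In this section $z\in S$ is fixed, and is often omitted from the notation. For $x\in V^k$, let $\rho(x)$ be the least number of steps from $x$ to $\G$. We identify functions on $\G$ with vectors of $\R^{D+1}$.

\begin{Definition}
A function $w:V^k\to\R$ is \emph{$z$-admissible} if $\Lip w\le\La$ and $G^z[w]\le1$ on $\{\rho>r\}$. We denote by $b^k_{ij}(z)$ the maximum of $w(a_i)-w(a_j)$ over these functions.
\end{Definition}

If $w$ is admissible on $V^{k+1}$, then $2w\circ\psi_i$ and $2w\circ\psi_j$ are admissible on $V^k$. Thus $b_{ij}^{k+1}\le b_{ij}^k$, and we define
\[
c_{ij}(z)=\lim_{k\to\infty}b^k_{ij}(z),\qquad \bar H(z,p)=\max_{i\ne j}\frac{p_i-p_j}{c_{ij}(z)}\quad(p\in\R^{D+1}).
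\]
This is the Hamiltonian of the introduction, with $p_i=P\cdot a_i$. Clearly $c_{ii}=0$. For $i\neq j$, testing with affine functions and using (G3), we get
\begin{equation}\label{cprop}
\frac1{r\La}\le c_{ij}\le\La,\qquad c_{ij}\le c_{il}+c_{lj},\qquad c_{ij}(z)\le\big(1+r\La\og(|z-z'|)\big)c_{ij}(z').
\end{equation}

In order to glue subsolutions, we introduce energies that also control the slope near the corners:
\[
J_k(w)=\max\Big\{\max_{\rho>r}G^z[w],\ r\La\max_{\rho\le2r}|Dw|_k\Big\},\qquad
E_k(p)=E^z_k(p)=\min_{w|_\G=p}J_k(w).
\]
A maximum over the empty set is zero. By \eqref{basic}, $\Lip w\le\La J_k(w)$. Hence the minimum exists, and $J_k(w)\le1$ implies that $w$ is admissible. The function $E_k$ is positively homogeneous, is unchanged by adding a constant to $p$, and satisfies
\begin{equation}\label{Eprop}
E_k(p\vee p')\le E_k(p)\vee E_k(p'),\qquad |E_k(p)-E_k(p')|\le r\La\osc(p-p').
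\end{equation}
The second inequality is obtained by adding an affine function to a minimizer.

The aim of the section is the following estimate.

\begin{Proposition}\label{cell}
Let $\gamma=1/2$ if $D=2$ and $\gamma=1/4$ if $D\ge3$. For all $k\ge0$, $z\in S$ and $p\in\R^{D+1}$,
\[
\bar H(z,p)\le E^z_k(p)\le(1+Ch_k^\gamma)\,\bar H(z,p).
\]
\end{Proposition}

The proof is given after four lemmas. For $\phi:V^m\to\R$ and an $m$-cell $K$, set $\phi_K=(\phi(K_i)/h_m)_i$.

\begin{Lemma}\label{glue}
Let $\phi:V^m\to\R$, and suppose that for each $m$-cell $K$ there is $z_K\in S$ with $E_k^{z_K}(\phi_K)\le\lambda$. Then $\phi$ has an extension $W$ to $V^{k+m}$ such that $\Lip W\le\La\lambda$ and $G^{z_K}[W]\le\lambda$ in $V^{k+m}\cap K$ for each $K$. Moreover, for every $\phi$,
\begin{equation}\label{renorm}
E^z_{k+m}(\phi|_\G)\le\max_KE^z_k(\phi_K).
\end{equation}
In particular $E_{k+1}\le E_k$.
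\end{Lemma}
\begin{proof}
On $K$ let $W=h_mw_K\circ\psi_K^{-1}$, where $w_K$ is a minimizer for $E_k^{z_K}(\phi_K)$. The Lipschitz bound is clear, and $|DW|_{k+m}\le\lambda/(r\La)$ at all vertices within $2r$ steps of $V^m$.

If $x$ is within $r$ steps of $V^m$, each component of $\nabla_{k+m}W(x)$ is therefore at most $\lambda/\La$. Hence $G^{z'}[W](x)\le\lambda$ for every $z'$. Otherwise, by (S1), $x$ has the same pattern as $\psi_K^{-1}(x)$, and $G^{z_K}[W](x)=G^{z_K}[w_K](\psi_K^{-1}x)\le\lambda$.

When all $z_K$ equal $z$, we have proved $J_{k+m}(W)\le\lambda$, which gives \eqref{renorm}. For the last assertion take $\phi$ affine.
\end{proof}

\begin{Lemma}\label{flat}
If $w$ is admissible on $V^k$, then $E_k(w|_\G)\le1+Ch_k$.
\end{Lemma}
\begin{proof}
Choose $\kappa>0$ with $r\La^2(e^{\kappa r\La}-1)=1$, and set
\[
\chi(t)=\exp\Big(-\kappa\Big(\frac{\dist(t,w(\G))}{h_k}-(2r+1)\La\Big)^+\Big),\qquad W(x)=\int_0^{w(x)}(1-\chi(t))\,dt .
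\]
If $\rho(x)\le2r$, then $\chi=1$ between $w(x)$ and $w(y)$ for $y\sim x$, so $|DW|_k(x)=0$.

Let $\rho(x)>r$ and $\chi_0=\chi(w(x))$. For $|t-w(x)|\le r\La h_k$ we have $|\chi(t)-\chi_0|\le(e^{\kappa r\La}-1)\chi_0$. Hence
\[
|\nabla_kW(x)-(1-\chi_0)\nabla_kw(x)|_\infty\le r\La(e^{\kappa r\La}-1)\chi_0=\chi_0/\La .
\]
By (G1) and (G2), $G^z[W](x)\le(1-\chi_0)+\chi_0=1$. Thus $J_k(W)\le1$. Since $\osc(w-W)\le\int_\R\chi\le Ch_k$, we conclude by \eqref{Eprop}.
\end{proof}

\begin{Lemma}\label{ell}
Let $\ell^j=(c_{ij})_i\in\R^{D+1}$. Then
\[
\bar H\le E_k,\qquad c_{ij}\le b^k_{ij}\le(1+Ch_k)c_{ij},\qquad E_k(\ell^j)\le1+Ch_k .
\]
\end{Lemma}
\begin{proof}
For $n\ge k$ we have $p_i-p_j\le b^n_{ij}E_n(p)\le b^n_{ij}E_k(p)$. Letting $n\to\infty$ gives the first inequality. The second follows from the first and Lemma \ref{flat}.

For each $i$, take an admissible function on $V^k$ equal to $0$ at $a_j$ and to $b^k_{ij}$ at $a_i$. The maximum of these functions is admissible and has corner values $(b^k_{ij})_i$. Now apply Lemma \ref{flat} and \eqref{Eprop}.
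\end{proof}

The next lemma is the reason for the convexity of the limit.

\begin{Lemma}\label{mid}
$E_{k+1}\big(\tfrac12(p+p')\big)\le E_k(p)\vee E_k(p')$.
\end{Lemma}
\begin{proof}
Define $\phi$ on $V^1$ by
\[
\phi\Big(\frac{a_i+a_j}2\Big)=\frac12\max\{p_i+p_j',\ p_i'+p_j\},
\]
the case $i=j$ included. Then $\phi|_\G=\frac12(p+p')$. On $K=\psi_i(S)$ we have $\phi_K=(p'+p_i)\vee(p+p_i')$. Use \eqref{Eprop} and \eqref{renorm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cell} for $D\ge3$]
By Lemma \ref{ell} and homogeneity, it is enough to bound $E_k(p)$ when $\bar H(p)=1$. Let $s=\lfloor k/4\rfloor$.

By Lemmas \ref{ell} and \ref{mid}, $E_{2s}\le1+Ch_s$ at the mean of any $2^s$ vectors chosen among the $\ell^j$, repetitions being allowed. Every convex combination of the $\ell^j$ is within $Ch_s$ of such a mean. Therefore
\begin{equation}\label{hull}
E_{2s}\le1+Ch_s\quad\text{on the convex hull of the }\ell^j .
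\end{equation}
Let $L_j$ be the affine function on $\R^D$ with $L_j(a_i)=p_j+c_{ij}$. Since $\bar H(p)=1$, we have $\min_jL_j(a_i)=p_i$. The function
\[
\phi=-h_s\log\sum_je^{-L_j/h_s}
\]
satisfies $|\phi-\min_jL_j|\le Ch_s$ and $|D^2\phi|\le C/h_s$, and its gradient is everywhere a convex combination of the $DL_j$. So, for each $2s$-cell $K$, the vector $\phi_K$ is, up to an additive constant, within $Ch_{2s}/h_s=Ch_s$ of the convex hull of the $\ell^j$. By \eqref{hull}, \eqref{renorm} and \eqref{Eprop}, $E_k(p)\le E_{4s}(p)\le1+Ch_s\le 1+Ch_k^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cell} for $D=2$]
Let $\pi^i=(-c_{ij})_j$. If $\bar H(p)=1$, then $p=\bigvee_i(p_i+\pi^i)$. By \eqref{Eprop}, and up to relabelling, it suffices to prove $E_k(\pi^1)\le1+Ch_k^{1/2}$. Set
\[
\alpha=c_{12}+c_{23}-c_{13},\qquad\beta=c_{13}+c_{32}-c_{12},\qquad e_k(\mu,\nu)=E_k\big(\pi^1+(0,\mu,\nu)\big).
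\]
Exchanging the labels $2$ and $3$ if necessary, we have $0\le\alpha\le\beta\le2\La$. Up to additive constants, $\ell^2=\pi^1+(0,0,\beta)$ and $\ell^3=\pi^1+(0,\alpha,0)$. Thus
\[
\lambda_k:=e_k(0,\beta)\vee e_k(\alpha,0)\le1+Ch_k .
\]
We use two rules.
\begin{itemize}
\item[(R1)] If $\mu\le\mu'$, $\nu\le\nu'$ and $(\mu',\nu')\in[0,\alpha]\times[0,\beta]$, then $e_k(\mu',\nu')\le e_k(\mu,\nu)\vee\lambda_k$.
\item[(R2)] If $\mu_1+\nu_2=\nu_1+\mu_3$, then $e_{k+1}\big(\frac{\mu_1+\mu_2}2,\frac{\nu_1+\nu_3}2\big)\le\max_ie_k(\mu_i,\nu_i)$.
\end{itemize}
Rule (R1) follows from \eqref{Eprop} and the identity
\[
(0,\mu',\nu')=(0,\mu,\nu)\vee\big((0,\alpha,0)+\mu'-\alpha\big)\vee\big((0,0,\beta)+\nu'-\beta\big).
\]
For (R2), apply \eqref{renorm} to the affine extension of $\pi^1$ plus $\varphi/2$. Here $\varphi$ takes the values $0$, $\mu_1+\mu_2$, $\nu_1+\nu_3$ at $a_1,a_2,a_3$, and the values $\mu_1$, $\nu_1$, $\mu_1+\nu_2$ at the midpoints of $a_1a_2$, $a_1a_3$, $a_2a_3$.

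\emph{Step 1.} Fix $l\ge0$ and let $Q_s=\{(\mu,\nu)\in[0,\alpha]\times[0,\beta]:e_{l+s}(\mu,\nu)\le\lambda_l\}$. This set contains $(0,\beta)$ and $(\alpha,0)$, and by (R1) it is closed under increasing the coordinates within the rectangle. We claim that
\begin{equation}\label{hyper}
(\alpha h_s,\beta h_t)\in Q_{s+t}\qquad\text{for all integers } s,t\ge0 .
\end{equation}
First, $(\alpha h_s,\beta-\alpha+\alpha h_s)\in Q_s$. This is clear for $s=0$. For the inductive step, apply (R2) to this point, $(0,\beta)$ and $(\alpha,0)$, in this order, and then increase the second coordinate.

Next, suppose that $(\mu,\nu)\in Q_s$ and $\nu-\mu\le\beta-\alpha$. Then $(\mu,\nu+\alpha-\mu)\in Q_s$. Rule (R2), applied to $(\mu,\nu)$, $(\mu,\nu+\alpha-\mu)$ and $(\alpha,0)$, gives $(\mu,\nu/2)\in Q_{s+1}$. Halving $t$ times the second coordinate of $(\alpha h_s,\beta-\alpha+\alpha h_s)$, we obtain \eqref{hyper}.

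\emph{Step 2.} We show that
\begin{equation}\label{half}
e_k(0,\alpha)\le1+Ch_k^{1/2}.
\end{equation}
Take $l=\lfloor k/2\rfloor$. If $\alpha\le\beta h_l$, then $(0,\alpha)$ is within $Ch_l$ of $(\alpha,0)\in Q_l$. Otherwise there is $t\in\{0,\dots,l\}$ with $\beta h_t\le\alpha\le2\beta h_t$. Then $(\alpha h_{l-t},\alpha)\in Q_l$ by \eqref{hyper}, and $\alpha h_{l-t}\le2\beta h_l$. In both cases \eqref{Eprop} gives $e_{2l}(0,\alpha)\le1+Ch_l$, hence \eqref{half}.

\emph{Step 3.} If $e_k(\mu,\nu)\le1$, then $\mu,\nu\ge0$, because $\bar H\le E_k$. Let $t_k$ be the minimum of $\mu\vee\nu$ over such pairs. Since $e_k(c_{12},c_{13})=0$, we have $t_k\le\La$.

Put $t=\min\{t_k,\alpha\}$. Rule (R1), applied to a minimizing pair or to $(\alpha,0)$, gives $e_k(t,t)\le1\vee\lambda_k$. Then (R2), applied to $(t,t)$, $(0,\alpha)$ and $(\alpha,0)$, together with \eqref{half}, gives
\[
e_{k+1}(t/2,t/2)\le1+Ch_k^{1/2}.
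\]
Dividing the vector $\pi^1+(0,t/2,t/2)$ by the right-hand side, we find $t_{k+1}\le t_k/2+Ch_k^{1/2}$. As $1/2<2^{-1/2}$, it follows that $t_k\le Ch_k^{1/2}$. Finally $E_k(\pi^1)\le1+r\La t_k$.
\end{proof}

\section{The limit equation on the Sierpinski gasket}\label{s5}

Let
\[
\sigma(x,v)=\max\{-P\cdot v:\ P\in\R^D,\ P\cdot(a_i-a_j)\le c_{ij}(x)\ \text{for all }i,j\}.
\]
By \eqref{cprop}, $\sigma$ is sublinear in $v$ and
\begin{equation}\label{sigma}
\begin{gathered}
C^{-1}|v|\le\sigma(x,v)\le C|v|,\qquad\sigma(x,v)\le\big(1+C\og(|x-y|)\big)\sigma(y,v),\\
\sigma(x,a_j-a_i)=c_{ij}(x).
\end{gathered}
\end{equation}
In the last equality the maximum is attained by the gradient of the affine function with corner values $\ell^j$. Define the (possibly asymmetric) distance
\[
d(x,y)=\inf\Big\{\int_0^T\sigma(\xi,\dot\xi)\,dt:\ \xi:[0,T]\to S\text{ Lipschitz},\ \xi(0)=x,\ \xi(T)=y\Big\}.
\]
We have $d(x,y)\ge|x-y|/C$. By (S2), $d\le Ch_m$ on each $m$-cell, so $d$ is continuous. For $x,y\in V^m$, let $d^m(x,y)$ be the least cost of a chain of $V^m$ from $x$ to $y$, where an $ij$-step starting at $x'$ costs $h_mc_{ij}(x')$.

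\begin{Lemma}\label{path}
On $V^m\times V^m$ we have $d\le(1+C\og(h_m))d^m$ and $d^m\le(1+C\og(h_m))d$. In particular, every sublinear $\sigma$ satisfying \eqref{sigma} defines the same $d$.
\end{Lemma}
\begin{proof}
For the first inequality, follow the segments of a chain. For the second, let $\xi$ join $x$ to $y$, and set $t_0=0$, $x_0=x$. Let $t_{l+1}$ be the first time after $t_l$ at which $\xi$ meets $V^m\setminus\{x_l\}$, and let $x_{l+1}=\xi(t_{l+1})$. By (S1) this gives a finite chain ending at $y$, and $|\xi-x_l|\le h_m$ on $[t_l,t_{l+1}]$. By Jensen's inequality,
\[
\sigma(x_l,x_{l+1}-x_l)\le\int_{t_l}^{t_{l+1}}\sigma(x_l,\dot\xi)\,dt\le(1+C\og(h_m))\int_{t_l}^{t_{l+1}}\sigma(\xi,\dot\xi)\,dt .
\]
Sum over $l$. The last assertion follows because $\bigcup_mV^m$ is dense in $S$.
\end{proof}

Following \cite{NS,LSZ}, we express the eikonal equation associated with $\bar H$ through the descending slope
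\[
|Du|_c(x)=\limsup_{y\to x}\frac{(u(x)-u(y))^+}{d(x,y)} .
\]
This quantity depends only on $u$ and the $c_{ij}$ near $x$.

\begin{Definition}
A function $u\in C(S)$ is a solution of
\begin{equation}\label{HJ}
|Du|_c=1\quad\text{in }S\setminus\G,\qquad u=g\quad\text{on }\G
\end{equation}
if the equation holds at every point of $S\setminus\G$, $u\le g$ on $\G$, and $|Du|_c(a)\ge1$ at each $a\in\G$ where $u(a)<g(a)$.
\end{Definition}

\begin{Proposition}\label{limit}
The unique solution of \eqref{HJ} is
\begin{equation}\label{rep}
u(x)=\min_{a\in\G}\{g(a)+d(x,a)\}.
\end{equation}
It equals $g$ on $\G$ if and only if $g(a)\le g(a')+d(a,a')$ for all $a,a'\in\G$.
\end{Proposition}
\begin{proof}
Let $u$ be given by \eqref{rep}. The last assertion is immediate. Also $u\le g$ on $\G$ and $u(x)-u(y)\le d(x,y)$. Suppose that the minimum in \eqref{rep} is attained at some $a\ne x$. Take a curve from $x$ to $a$ of cost at most $d(x,a)+\varepsilon^2$, and let $y$ be the point reached at cost $\varepsilon$. Then $d(x,y)\le\varepsilon$ and $u(x)-u(y)\ge\varepsilon-\varepsilon^2$. Thus $|Du|_c(x)\ge1$, and $u$ is a solution.

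Let $v$ be any solution. Consider a curve $\xi$ from $x$ to $a\in\G$, parametrized by its cost. After removing loops, it meets $\G$ at finitely many times. At all other times, the lower right Dini derivative of the continuous function $v(\xi(t))+t$ is nonnegative. This function is therefore nondecreasing, and we get $v\le u$.

For $0<\theta<1$, let $x_0$ minimize $v-\theta u$. Then $|Dv|_c(x_0)\le\theta$, so $x_0\in\G$ and $v(x_0)=g(x_0)\ge u(x_0)$. Hence $v-\theta u\ge(1-\theta)\min u$. Letting $\theta\to1$ gives $v\ge u$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Assume (G1)--(G3), and let $g:\G\to\R$ be arbitrary. The solutions $u_n$ of \eqref{HJD} and $u$ of \eqref{HJ} satisfy
\[
\max_{V_0^n}|u_n-u|\le C\eta_n,\qquad\eta_n=\min_{0\le m\le n}\Big\{\og(h_m)+(h_n/h_m)^\gamma\Big\},
\]
where $\gamma=1/2$ if $D=2$ and $\gamma=1/4$ if $D\ge3$. In particular $u_n\to u$ uniformly. If $D=2$ and $\og(t)=Lt^s$ with $0<s\le1$, the error is $O(h_n^{s/(2s+1)})$.
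\end{Theorem}
\begin{proof}
We may assume $\min g=0$, so that $0\le u\le C$. Fix $m\le n$, and put $k=n-m$ and $\eta=\og(h_m)+h_k^\gamma$. By (S2), two functions on $V^n$ with $\Lip\le C$ that are ordered on $V^m$ are ordered on $V^n$ up to an error $Ch_m\le C\eta$. Note that $\Lip(u|_{V^n})\le C$.

\emph{Upper bound.} Let $K$ be an $m$-cell and $z\in K$. By Proposition \ref{exist}, (S1) and (G3), the function
\[
\frac{\tilde u_n\circ\psi_K}{h_m(1+r\La\og(h_m))}
\]
is $z$-admissible on $V^k$. Lemma \ref{ell} gives $\tilde u_n(K_i)-\tilde u_n(K_j)\le(1+C\eta)h_mc_{ij}(K_i)$. Summing along a chain and using Lemma \ref{path}, we obtain
\[
\tilde u_n(x)\le g(a)+(1+C\eta)d^m(x,a)\le g(a)+d(x,a)+C\eta\qquad(x\in V^m,\ a\in\G).
\]
So $\tilde u_n\le u+C\eta$ on $V^m$, and then on $V^n$.

\emph{Lower bound.} Choose $z_K\in K$ for each $m$-cell $K$. Following the sides of $K$, we find
\[
u(K_i)-u(K_j)\le d(K_i,K_j)\le(1+C\og(h_m))h_mc_{ij}(z_K).
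\]
Hence $\bar H(z_K,u_K)\le1+C\eta$, and Proposition \ref{cell} gives $E_k^{z_K}(u_K)\le1+C\eta$. By Lemma \ref{glue} and (G3), $u|_{V^m}$ has an extension $W$ to $V^n$ with $\Lip W\le C$ and $G[W]\le1+C\eta$. Then $W/(1+C\eta)$ is a subsolution, and it is at most $g$ on $\G$. By Proposition \ref{comp},
\[
u_n\ge\frac W{1+C\eta}\ge u-C\eta\quad\text{on }V^n.\qedhere
\]
\end{proof}

\begin{Remark}\label{intrinsic}
If the $c_{ij}$ are constant, then $d(\frac{a_i+a_j}2,a_j)=c_{ij}/2$. Apply Theorem \ref{main} to the frozen scheme $G^z$, with $g(a_j)=0$ and $g$ large at the other corners. We get $c_{ij}(z)=2\lim_nu_n(\frac{a_i+a_j}2)$. In particular, the $c_{ij}$ do not depend on the choice of $\La$.
\end{Remark}

\begin{Corollary}
Suppose that $G_\tau(x,q)=N_\tau(q)/f(x)$, where $f>0$ is continuous and $N$ is invariant under the symmetries of the simplex, as for the $p$-eikonal equations. Then there is $\kappa>0$, depending only on $N$, such that $u_n$ converges uniformly on $V^n_0$ to
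\[
u(x)=\min_{a\in\G}\Big\{g(a)+\inf_\xi\int\kappa f(\xi)|\dot\xi|\,dt\Big\},
\]
the infimum being over the Lipschitz curves in $S$ from $x$ to $a$.
\end{Corollary}
\begin{proof}
By Remark \ref{intrinsic}, symmetry and scaling give $c_{ij}=\kappa f$ for $i\ne j$. By Lemma \ref{path} we may take $\sigma(x,v)=\kappa f(x)|v|$.
\end{proof}

When this function equals $g$ on $\G$, it is the unique metric viscosity solution of $|Du|=\kappa f$ with boundary data $g$; see \cite{GHN} and \cite[Section 5]{CCM}.

For edge schemes the intermediate scale is not needed.

\begin{Theorem}\label{edge}
Let the scheme \eqref{edgescheme} satisfy (G1)--(G3). Then, for $i\neq j$, $c_{ij}$ is the minimum $f^*_{ij}$ of the sums $f_{i_0i_1}+\dots+f_{i_{l-1}i_l}$ with $i_0=i$ and $i_l=j$. Moreover, for every $D\ge2$ and every $g$,
\[
\max_{V_0^n}|u_n-u|\le C\og(h_n).
\]
\end{Theorem}
\begin{proof}
The $f_{ij}^*$ satisfy \eqref{cprop}. Define $\sigma$, $d$, $d^n$ and $u$ with $f^*$ in place of $c$, and assume $\min g=0$. For an $ij$-step $x\to y$ of $V^n$,
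\[
u(x)-u(y)\le d(x,y)\le(1+C\og(h_n))h_nf_{ij}(x).
\]
Thus $u/(1+C\og(h_n))$ is a subsolution, and $u_n\ge u-C\og(h_n)$.

If an $n$-cell $K$ does not meet $\G$, the equation at its corners gives
\[
\tilde u_n(K_i)-\tilde u_n(K_j)\le(1+C\og(h_n))h_nf^*_{ij}(K_i).
\]
A chain realizing $d^n(x,a)$ has no repeated vertex. It therefore makes at most $C$ steps in the remaining $D+1$ cells, and along each of them $\tilde u_n$ changes by at most $\La h_n$. Summing and using Lemma \ref{path}, we get $\tilde u_n\le u+C\og(h_n)$.

Finally, this estimate for the frozen schemes and Remark \ref{intrinsic} give $c=f^*$.
\end{proof}

\begin{Corollary}\label{convex}
Let $H\in C(S\times\R^D)$ be convex and uniformly coercive in $P$, with $H(x,0)<0$. Put
\[
H_{ij}(x,t)=\min\{H(x,P):P\cdot(a_i-a_j)\ge t\},\qquad\sigma_H(x,v)=\max\{-P\cdot v:H(x,P)\le0\}.
\]
Let $u_n$ be the solution, equal to $g$ on $\G$, of
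\[
\max_{y\sim x}H_{ij}\Big(x,\frac{u(x)-u(y)}{h_n}\Big)=0\quad\text{in }V_0^n\qquad(x\to y\text{ an $ij$-step}).
\]
Let $u$ be the solution of \eqref{HJ} for the distance defined by $\sigma_H$. Then $\max_{V^n_0}|u_n-u|=O(\og(h_n))$, where $\og(t)\ge t$ is a concave modulus of continuity in $x$ of $H$ on a set $S\times B$ containing $\{H\le0\}$, with $B$ a ball.
\end{Corollary}
\begin{proof}
The scheme is \eqref{edgescheme} with $f_{ij}=\sigma_H(\cdot,a_j-a_i)$, and $f^*=f$ by sublinearity. Let $\delta=-\max_SH(\cdot,0)>0$. If $H(x,P)\le0$, convexity gives $H(y,\theta P)\le0$ for $\theta=\delta/(\delta+\og(|x-y|))$. So $\sigma_H$ satisfies \eqref{sigma}, with constants depending on $H$. Apply Theorem \ref{edge} and Lemma \ref{path}.
\end{proof}

\section{Optimality of the rates}\label{s6}

We show that the above bounds cannot be lowered if the constants are to depend only on $D,r,\La$. In this section $\og$ is any modulus as in the Assumptions, and $x_*=(a_1+a_3)/2$.

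\begin{Proposition}\label{sharpedge}
For $n\ge1$, consider \eqref{ccm} with $f=1+\og(\dist(\cdot,V^n))$ and $g=0$. Then $u(x_*)-u_n(x_*)\ge\og(h_n)/16$.
\end{Proposition}
\begin{proof}
Since $f=1$ on $V^n$, we have $u_n(x_*)=1/2$. A curve from $x_*$ to $\G$ passes at least $2^{n-1}$ times from a vertex of $V^n$ to another one. Distinct vertices are at least $h_n$ apart. So each passage has length at least $h_n$, of which at least $h_n/2$ lies at distance at least $h_n/4$ from $V^n$. Therefore $u(x_*)\ge\frac12+\frac14\og(h_n/4)$, and concavity concludes the proof.
\end{proof}

\begin{Theorem}\label{sharp}
Let $D=2$, $r=4$ and $\La=30\vee\og(1)$. Let $g(a_3)=0$ and $g(a_1)=g(a_2)=\La$. For every sufficiently large $n$ there is a scheme satisfying (G1)--(G3) such that
\[
u(x_*)-u_n(x_*)\ge\eta_n/400 .
\]
\end{Theorem}

The scheme describes a game. At each move one player selects one of two price lists, and the other chooses a step. In the limit the first player can combine the two lists freely. On the prefractal each change of list costs him an amount of the order of the mesh, and his opponent forces many changes.

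\begin{proof}
\emph{Step 1: the parameters.} Let $m\le n$ be the largest integer with $\og(h_m)\ge(h_n/h_m)^{1/2}$. For large $n$ we have $1\le m\le n-7$. Set
\[
\alpha=\tfrac18(h_n/h_m)^{1/2},\qquad h=h_{n-1},\qquad N=h_m/h\ge64,
\]
and let $R$ be a power of $2$ with $\sqrt{N/2}\le R\le\sqrt N$. Using the maximality of $m$ for the last inequality, we have
\begin{equation}\label{param}
\alpha\le\og(h_m)/8,\qquad\alpha R\le\tfrac12,\qquad6\alpha N\le3R,\qquad\eta_n\le16\sqrt2\,\alpha .
\end{equation}
Let $M$ be the set of midpoints of the sides $K_1K_3$ of the $m$-cells, and let
\[
\zeta(x)=\min\big\{1,\,(2-8\dist(x,M)/h_m)^+\big\}.
\]
Then $\zeta=1$ within distance $h_m/8$ of $M$. The sides $K_1K_2$ and $K_2K_3$ of the $m$-cells are at distance at least $\sqrt3h_m/4$ from $M$, so $\zeta=0$ within distance $h_m/6$ of them.

\emph{Step 2: the scheme.} At each $x\in V_0^{n-1}$ exactly two edges of $V^{n-1}$ are opposite to each other. Exactly one of the two, oriented away from $x$, is a $12$-, $23$- or $31$-step. Let $x^1\in V^n$ be its midpoint, and let $x^0=x$. The vertices $x^b$, with $x\in V^{n-1}_0$ and $b\in\{0,1\}$, are distinct; we call them \emph{special}. For $x\in\G$ put $x^0=x^1=x$.

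Let $X=(4+\alpha,0,2)$ and $Y=(6,2,0)$, extended to affine functions. For an $ij$-step $x\to y$ of $V^{n-1}$, let $\Delta X=X_i-X_j$ and $\Delta Y=Y_i-Y_j$. The move from $x^b$ to $y^{b'}$ has the two prices
\[
f^X=\Delta X\vee1,\qquad f^Y=(1+\alpha\zeta(x^b))\big((\Delta Y+b-b')\vee1\big).
\]
At a special vertex we set
\[
G[v](x^b)=\max\Big\{\frac{|Dv|_n(x^b)}{30},\ \min_{o\in\{X,Y\}}\ \max_{y,\,b'}\frac{(v(x^b)-v(y^{b'}))^+}{h\,f^o}\Big\},
\]
and elsewhere $G[v]=|Dv|_n/30$.

The vertices of $V^n\setminus V^{n-1}$ are those lying on a triangle of edges oriented oppositely to $a_1a_2a_3$. Hence the pattern of radius $4$ determines whether a vertex is special, its label $b$, and the relative positions of the $y^{b'}$. The above formulas thus define functions $G_\tau$, and so a scheme at all levels. Conditions (G1) and (G2) are clear. Condition (G3) holds because $\alpha|\zeta(x)-\zeta(y)|\le\og(|x-y|)$, by \eqref{param} and concavity.

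\emph{Step 3: $u(x_*)\ge3+\alpha/16$.} On $V^k$, $k\geq 1$, define $v^X(x^b)=X(x)$ and $v^Y(x^b)=Y(x)+bh_{k-1}$ at the special vertices. Elsewhere let $v^X=X$ and $v^Y=Y$. Then $\Lip v^X\le15$ and $\Lip v^Y\le22$. Choosing $o=X$ and $o=Y$ respectively, we see that $v^X$ and $(1+\alpha\zeta(z))v^Y$ are $z$-admissible. Hence
\[
c_{ij}(z)\ge\max\{X_i-X_j,\ (1+\alpha\zeta(z))(Y_i-Y_j)\}.
\]
Since also $c_{ij}>0$, the \emph{excess} $c_{ij}(z)-(Y_i-Y_j)$ is at least $\alpha\zeta(z)$ for all steps, and at least $\alpha$ for $2$-steps.

Consider a chain of $V^l$, $l\ge m+3$, from $x_*$ to $a_3$. Its cost is $Y(x_*)=3$ plus $h_l$ times the sum of the excesses. The first barycentric coordinate falls from $1/2$ to $0$. So the chain crosses at least $2^{m-1}$ times an $m$-cell $K$ from $K_1$ to another corner.

Each such crossing passes through the midpoint of $K_1K_2$ or that of $K_1K_3$. In the first case it contains $2$-steps of total length at least $h_m/2$. In the second case it contains steps of total length at least $h_m/8$ starting in $\{\zeta=1\}$. Thus $d^l(x_*,a_3)\ge3+\alpha/16$. Let $l\to\infty$, and note that $u(x_*)=d(x_*,a_3)$.

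\emph{Step 4: $u_n(x_*)\le3$.} Since $G[u_n]=1$, at each special vertex we can fix an option $o\in\{X,Y\}$ such that $u_n(x^b)-u_n(y^{b'})\le hf^o$ for all moves. We construct a walk from $x_*^0$ to $a_3$, always taking $b'=0$ if the current option is $X$, and $b'=1$ if it is $Y$.

Define the \emph{charge} of a move as $f^o+(b'-b)/2$. It bounds the decrease of $u_n(x^b)/h-b/2$. Hence $u_n(x_*)$ is at most $h$ times the total charge. The charges are bounded as follows:
\[
\begin{array}{c|cccc}
\text{step}&12&32&13&23\\\hline
o=X&4+\alpha&2&2+\alpha&1\\
o=Y&4&2&6&2
\end{array}
\]
To the second row one must add $6\alpha$ where $\zeta\ne0$. From both rows one may subtract $1/2$ when $b'\ne b$, in particular when the option differs from that of the previous move.

We claim that each of the $2^{m-1}$ $m$-cells $K$ along the segment $x_*a_3$ can be crossed from $K_1$ to $K_3$ with charge at most $6N$. This will give $u_n(x_*)\le2^{m-1}\cdot6Nh=3$.

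The side $K_1K_2$ is covered by $N/R$ cells $B$ of side $Rh\le h_m/8$. At the special vertices associated with them, and with the side $K_2K_3$, we have $\zeta=0$. On arriving at $B_1$ we proceed as follows.
\begin{itemize}
\item[(a)] If the option is $Y$, follow the side $B_1B_2$. Either all the options are $Y$ and the charge is at most $4R$, or the option changes and the charge is at most $(4+\alpha)R-\frac12\le4R$.
\item[(b)] If the option is $X$, follow the side $B_1B_3$. If the option $Y$ occurs before $B_3$ is reached, go from that vertex to $B_2$ by $2$-steps, using (S2). Each move made in $B$ has charge at most $\Delta X$, and the option has changed. Again the total is at most $(4+\alpha)R-\frac12\le4R$.
\item[(c)] If in (b) we reach $B_3$, the charge in $B$ is at most $3R$, while the sum of the $\Delta Y$ is $6R$. We then go to $K_3$ by at most $N$ $3$-steps, each of charge at most $\Delta Y+6\alpha$.
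\end{itemize}
In cases (a) and (b) the charge does not exceed the sum of the $\Delta Y$ from $B_1$ to $B_2$. So if (c) occurs, the total charge from $K_1$ to $K_3$ is at most $6N-3R+6\alpha N\le6N$. If it never occurs, we reach $K_2$ with charge at most $4N$, and then follow $K_2K_3$ with charge at most $2N$. The claim is proved.

By Steps 3 and 4 and \eqref{param}, $u(x_*)-u_n(x_*)\ge\alpha/16\ge\eta_n/400$.
\end{proof}

\section{Extensions}\label{s7}

The following questions are not settled here.

\medskip\noindent\textbf{Higher dimensions: }
For $D\ge3$ the rate of Theorem \ref{edge} is optimal, but we do not know the best exponent $\gamma$ in Theorem \ref{main}.

\medskip\noindent\textbf{Smaller classes of schemes: }
The scheme of Theorem \ref{sharp} is not convex and uses vertices beyond the nearest neighbours. A rate better than $h_n^{1/3}$ may hold for Lipschitz data if the scheme is convex or if $r=1$.

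\medskip\noindent\textbf{Other equations and other fractals: }
Unlike \cite{MN,M2}, we have not considered evolution equations or dependence on $u$. The gluing in Lemmas \ref{glue} and \ref{flat} relies on the finite ramification of $S$, while Lemma \ref{mid} uses its specific combinatorics. A substitute for the latter would be needed on general post-critically finite sets.

\end{document}
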